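\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The converse Darling--Kac theorem for random walks\\ without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kesten proved in 1968 that a symmetric random walk whose truncated Green function is regularly varying with index $1-1/\alpha$, $1<\alpha\le2$, is attracted to a stable law of index $\alpha$. We decide whether symmetry can be dropped. For $\alpha=2$ it can, and for every $\alpha<2$ it cannot. Using semistable laws, we construct a walk on $\Z$ that has exactly the return probabilities of a symmetric asymptotically stable walk, although its tail is not regularly varying and it has no stable limit along any subsequence. We characterise the walks that obey the Darling--Kac law by their limits along subsequences, and determine their tails up to constants. Under a convexity condition on the tail, the Darling--Kac law and the arcsine law together do force a stable limit.
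\end{abstract}

\section{Introduction and summary of main results}

By the theorem of Darling and Kac \cite{DK}, the occupation times of a recurrent Markov chain have a Mittag-Leffler limit when the truncated Green function is regularly varying. For a random walk on the line this condition holds if the steps are centred and attracted to a stable law of index $\alpha\in(1,2]$. Spitzer asked about the converse, and Kesten \cite{Kesten} proved it for symmetric walks; see Grimmett \cite[Section 3.3]{Grimmett} for the history. Bingham and Hawkes \cite{BH} treated the completely asymmetric case; see also \cite[Section 8.11]{BGT}. As far as we know, the problem for general walks has remained open. We settle it here for all $\alpha\in(1,2]$.

Our starting point is the work of Kevei and Terhesiu \cite{KT}. They replace regular variation by logarithmic periodicity, follow the resulting semistable limits along geometric subsequences, and pass from return times to occupation times by inversion. They also find that two log-periodic oscillations can cancel after inversion \cite[Section 4.2]{KT}. We apply these ideas to the steps of the walk instead of its return times, and make the cancellation complete. To do so we prescribe the \emph{inverse function} of the characteristic exponent and put the oscillation into its imaginary part, on which the return probabilities do not depend.

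The cancellation is explained in Section~\ref{sec-semi}. Section~\ref{sec-counter} contains the main result, Theorem~\ref{thm-main}, which shows that the converse fails for every $\alpha\in(1,2)$ and every slowly varying factor in the Green function. The walk we construct has the same zero set, in law, as a symmetric asymptotically stable walk. Yet its tail is not regularly varying, and none of its limit laws is stable.

In Section~\ref{sec-positive} we find what the Darling--Kac condition does imply for an arbitrary walk. Theorem~\ref{thm-merge} gives a necessary and sufficient condition in terms of limits along subsequences. Theorem~\ref{thm-gauss} proves the converse for $\alpha=2$, and Theorem~\ref{thm-tail} shows that for $\alpha<2$ the Green function determines the tail up to constant factors. In Section~\ref{sec-arcsine} we add the arcsine law and a convexity condition, and obtain a characterisation of the stable domains of attraction (Theorem~\ref{thm-arcsine}). Two routine lemmas are proved in the Appendix.

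\subsection{Darling--Kac law for random walks}

Let $X,X_1,X_2,\dots$ be iid real random variables with $\P(X=0)<1$, and let $S_n=X_1+\dots+X_n$. After rescaling, the closed subgroup $\G$ generated by the support of $X$ is $\Z$ or $\R$. For an interval $I$, let $|I|$ be the number of integers in $I$ in the first case and the length of $I$ in the second. Fix a bounded interval with $|I|>0$.

Throughout, $1<\alpha\le 2$, $\beta=1-1/\alpha$, and $(a_n)$ is a positive sequence, regularly varying with index $1/\alpha$. The \emph{Darling--Kac condition} is
\begin{equation}\label{DK}\tag{DK}
\sum_{k=0}^n\P(S_k\in I)\sim |I|\,\frac{n}{a_n}.
\end{equation}
It holds for some $(a_n)$ exactly when the left-hand side is regularly varying with index $\beta$. The normalised occupation time of $I$ then converges to the Mittag-Leffler law of order $\beta$. The index $0$ lies outside Kesten's theorem and is not considered here. If $\G=\Z$, the visits to $0$ form a renewal process, whose law is determined by the return probabilities $\P(S_n=0)$.

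We write
\[
\psi(\theta)=1-\E e^{i\theta X},\qquad \overline F(x)=\P(|X|>x).
\]
Then $\Re\psi\ge0$, and $\psi(\theta)\neq0$ for $0<|\theta|\le\pi$. The \emph{exponent} of an infinitely divisible law is the continuous function $\Psi$ with $\Psi(0)=0$ such that $e^{-\Psi}$ is its characteristic function. The relation $f\asymp g$ means that $f/g$ eventually lies between two positive constants. For Karamata's theorems, Potter's bounds and asymptotic inverses we refer to \cite[Chapter 1]{BGT}.

\subsection{Related work}

Merging to semistable laws is due to Cs\"org\H{o} and Megyesi \cite{CM}, and local limit theorems in that setting to Kevei and Terhesiu \cite{KT2}. Moving a Fourier integral to the curve on which the exponent is real is a central tool in Kwa\'snicki's work on processes with completely monotone jumps \cite{Kw}. We use it in reverse, by choosing that curve first. Estimating the level sets of $\psi$ through sums of sets, as we do in Section~\ref{sec-positive}, is a classical device; see Hal\'asz \cite{Halasz}. For finitely supported walks, Zhou \cite{Zhou} and Larsen \cite{Larsen} show that in many cases the return probabilities determine the walk. Our examples show that with heavy tails they do not even determine whether a scaling limit exists.

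\section{Semistable laws}\label{sec-semi}

\subsection{Definitions}

Let $1<\alpha<2$ and $c>1$, and put $r=c^{1/\alpha}$. A nondegenerate infinitely divisible law is \emph{strictly semistable} with these parameters if its exponent satisfies $\Psi(r\theta)=c\Psi(\theta)$. The variable $X$ is in its \emph{domain of geometric partial attraction} if $S_{k_n}$, suitably centred and normed, converges to it along a sequence with $k_{n+1}/k_n\to c$. For a stable law, $\Re\Psi(\theta)$ is a constant multiple of a power of $|\theta|$.

\subsection{An oscillation that cancels}\label{subsec-W}

Let $\omega=2\pi/\log r$. On the half-plane $\HH=\{\Re z>0\}$, with the principal logarithm, define
\[
\Lambda(z)=z\cos(\omega\log z),\qquad H(z)=z+i\eps\Lambda(z).
\]
With $L=(1+\omega)\cosh(\pi\omega/2)$ we have $|\Lambda'(z)|\le L$ and $|\Lambda(z)|\le L|z|$. Assume that $0<\eps L\le 1/4$. Since $\HH$ is convex,
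\begin{equation}\label{eq-bilip}
|H(z)-H(z')|\ge\tfrac34|z-z'|,\qquad z,z'\in\HH.
\end{equation}

For $\theta>0$, the map $z\mapsto\theta-i\eps\Lambda(z)$ is a contraction of the disc $|z-\theta|\le\theta/2$ into itself. Its fixed point $W(\theta)$ is the unique solution in $\HH$ of $H(W)=\theta$. The function $W$ is smooth, and
\begin{equation}\label{eq-W}
|W(\theta)-\theta|\le\theta/2,\qquad |\arg W(\theta)|\le\pi/6,\qquad W(r\theta)=rW(\theta).
\end{equation}
Put
\begin{equation}\label{eq-Psi}
\Psi(\theta)=W(\theta)^\alpha,\qquad \Psi(-\theta)=\overline{\Psi(\theta)}\quad(\theta>0),\qquad \Psi(0)=0 .
\end{equation}
We show in Section~\ref{sec-counter} that $\Psi$ is an exponent when $\eps$ is small. By \eqref{eq-W},
\[
M(\theta)=\theta^{-\alpha}\Re\Psi(\theta),\qquad\theta>0,
\]
is continuous and positive, and $M(r\theta)=M(\theta)$.

\begin{lemma}\label{lem-cancel}
For every $t>0$,
\begin{equation}\label{eq-cancel}
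\int_\R e^{-t\Psi(\theta)}\,\dd\theta=\int_\R e^{-t|\theta|^\alpha}\,\dd\theta .
\end{equation}
The function $M$ is not constant.
\end{lemma}

\begin{proof}
Substitute $z=W(\theta)$. The resulting path runs from $0$ to $\infty$ in the sector $|\arg z|\le\pi/6$, where $H'$ is bounded and $\Re z^\alpha\ge|z|^\alpha/2$. By Cauchy's theorem,
\[
\int_0^\infty e^{-t\Psi(\theta)}\,\dd\theta=\int_0^\infty e^{-tz^\alpha}\big(1+i\eps\Lambda'(z)\big)\,\dd z .
\]
Since $\Lambda'$ is real on $(0,\infty)$, taking real parts gives \eqref{eq-cancel}.

If $\Lambda(\theta)=0$ then $W(\theta)=\theta$ and $M(\theta)=1$. So if $M$ is constant, then $M\equiv1$, and \eqref{eq-cancel} gives $\cos\Im\Psi\equiv1$. By continuity $\Im\Psi\equiv0$, so $W$ is real. The equation $H(W(\theta))=\theta$ then gives $W(\theta)=\theta$ and $\Lambda(\theta)=0$ for all $\theta>0$, which is false.
\end{proof}

\section{Darling--Kac law without a stable limit}\label{sec-counter}

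\begin{thm}\label{thm-main}
Let $1<\alpha<2$ and $c>1$, and let $(a_n)$ be regularly varying with index $1/\alpha$. There are centred random walks $S$ and $S'$ on $\Z$, with steps $X$ and $X'$ of full support, that have the following properties.
\begin{itemize}
\item[(i)] $\P(S_n=0)=\P(S'_n=0)$ for every $n$, and this sequence is asymptotic to $\beta/a_n$. In particular, both walks satisfy \eqref{DK} with $I=\{0\}$, and their zero sets have the same law.
\item[(ii)] $X'$ is symmetric and is in the domain of attraction of a stable law of index $\alpha$.
\item[(iii)] $X$ is in the domain of geometric partial attraction of a nonstable, strictly semistable law with parameters $\alpha$ and $c$.
\item[(iv)] No subsequence of $S_n$, however centred and normed, converges to a nondegenerate stable law. Moreover, $\P(|X|>x)$ is not regularly varying.
\end{itemize}
\end{thm}

We first carry the construction of Subsection~\ref{subsec-W} over to the lattice. The slowly varying factor of $a_n$ is then introduced by a random change of time.

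\subsection{Two walks with the same return probabilities}

Let
\[
\Omega=\{0<\Re w<2\pi,\ |\Im w|<2\pi\},\qquad \delta(w)=\min\{|w|,|2\pi-w|\}.
\]
The function $s(w)=2\sin(w/2)$ maps $\Omega$ into $\HH$. It satisfies $s(2\pi-w)=s(w)$, and $|s(w)|/\delta(w)$ is bounded above and away from zero on $\Omega$. Define
\[
h(w)=w+i\eps\Lambda(s(w)),\qquad w\in\Omega .
\]
With $L_1=L\cosh\pi$ we have $|(\Lambda\circ s)'|\le L_1$ and $|\Lambda\circ s|\le L_1\delta$ on $\Omega$. Assume that $\eps L_1\le1/4$. Then $h$ is injective, because $\Omega$ is convex.

Let $D$ be the closed square with vertices $0$, $\pi\pm i\pi$, $2\pi$, with the points $0$ and $2\pi$ removed. For $\theta\in D$ the disc $|w-\theta|\le\delta(\theta)/2$ lies in $\Omega$, and $w\mapsto\theta-i\eps\Lambda(s(w))$ is a contraction of this disc into itself. Hence $w(\theta)=h^{-1}(\theta)$ is analytic in a neighbourhood of $D$, and
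\begin{equation}\label{eq-w}
|w(\theta)-\theta|\le2\eps L_1\delta(\theta),\qquad\theta\in D.
\end{equation}
For $\eta\in(1,2)$ put
\[
\psi_0(w)=\tfrac14s(w)^\eta\quad(w\in\Omega),\qquad \psi_1(\theta)=\psi_0(w(\theta))\quad(\theta\in D).
\]
Both functions tend to $0$ at $0$ and $2\pi$. We extend their restrictions to $(0,2\pi)$ to continuous $2\pi$-periodic functions on $\R$.

\begin{lemma}\label{lem-lattice}
If $\eps$ is small enough, then $1-\psi_0$ and $1-\psi_1$ are the characteristic functions of probability distributions $p^0$ and $p^1$ with support $\Z$. These satisfy
\begin{equation}\label{eq-iso}
(p^1)^{*n}(0)=(p^0)^{*n}(0),\qquad n\ge0.
\end{equation}
Moreover, $\psi_1(\theta)\sim\frac14W(\theta)^\eta$ as $\theta\downarrow0$.
\end{lemma}

\begin{proof}
Substitute $w=w(\theta)$. This gives a rectifiable path from $0$ to $2\pi$ in $\Omega$, and $(1-\psi_0)^nh'$ is bounded and analytic in $\Omega$. By Cauchy's theorem,
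\begin{equation}\label{eq-moments}
\begin{split}
\int_0^{2\pi}(1-\psi_1)^n\,\dd\theta
&=\int_0^{2\pi}(1-\psi_0(w))^n\big(1+i\eps(\Lambda\circ s)'(w)\big)\,\dd w\\
&=\int_0^{2\pi}(1-\psi_0)^n\,\dd w.
\end{split}
\end{equation}
The last step holds because, under $w\mapsto2\pi-w$, the function $\psi_0$ is even and $(\Lambda\circ s)'$ is odd.

For $j=0,1$ let $p^j(k)=\frac1{2\pi}\int_0^{2\pi}(1-\psi_j(\theta))e^{-ik\theta}\,\dd\theta$. From $h(2\pi-\bar w)=2\pi-\overline{h(w)}$ we get $\psi_1(2\pi-\theta)=\overline{\psi_1(\theta)}$ for real $\theta$, so these numbers are real. By the classical beta integral,
\begin{equation}\label{eq-p0}
p^0(k)=\frac{\Gamma(1+\eta)\sin(\pi\eta/2)}{4\pi}\,\frac{\Gamma(|k|-\eta/2)}{\Gamma(|k|+1+\eta/2)}\ge c_0|k|^{-1-\eta},\qquad k\ne0,
\end{equation}
for some $c_0>0$. Also $p^0(0)>0$, since $\psi_0<1$ on $\R$, and $p^1(0)=p^0(0)$ by \eqref{eq-moments}.

Below, $C$ denotes constants that depend only on $\eta$ and $\omega$. On the disc $|w-\theta|\le\delta(\theta)/2$ we have $|\psi_0'|\le C\delta(\theta)^{\eta-1}$. So \eqref{eq-w} gives
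\[
|\psi_1(\theta)-\psi_0(\theta)|\le C\eps\,\delta(\theta)^\eta,\qquad\theta\in D .
\]
In the integral for $p^1(k)-p^0(k)$, move the path to the two lower sides of $D$ if $k>0$, and to the two upper sides if $k<0$. There $|e^{-ik\theta}|=e^{-|k|\delta(\theta)/\sqrt2}$, and therefore
\begin{equation}\label{eq-pert}
|p^1(k)-p^0(k)|\le C\eps\int_0^\infty u^\eta e^{-|k|u/\sqrt2}\,\dd u\le C\eps|k|^{-1-\eta}.
\end{equation}
By \eqref{eq-p0}, all the $p^1(k)$ are positive when $\eps$ is small. Both Fourier series converge absolutely, and their value at $0$ is $1-\psi_j(0)=1$. Thus $p^0$ and $p^1$ are probability distributions, and \eqref{eq-moments} is \eqref{eq-iso}.

Finally, let $\theta\downarrow0$ and write $w=w(\theta)$. Since $H(W(\theta))=\theta=h(w)$,
\[
|H(w)-H(W(\theta))|=\eps|\Lambda(w)-\Lambda(s(w))|\le\eps L|w-s(w)|=O(\theta^3).
\]
By \eqref{eq-bilip}, $w=W(\theta)+O(\theta^3)$. Hence $s(w)\sim W(\theta)$, and the last claim follows.
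\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

We use the following Abelian statement, which is proved in Appendix~\ref{app-abel}.

\begin{lemma}\label{lem-abel}
Let $f$ be regularly varying at $0$ with index $\kappa\in(0,1)$. There is a random variable $T$ with values in $\{1,2,\dots\}$ such that $B(z)=1-\E(1-z)^T$ satisfies, as $t\downarrow0$,
\[
B(t)\sim f(t)\qquad\text{and}\qquad B(t\zeta)/B(t)\to\zeta^\kappa
\]
uniformly for $\zeta$ in compact subsets of $\HH$.
\end{lemma}

Put $b_n=\Gamma(1+1/\alpha)a_n/(\pi\beta)$. Let $Q$ be regularly varying at $0$ with index $\alpha$ and such that $nQ(1/b_n)\to1$. Fix $\eta\in(\alpha,2)$, and fix $\eps$ as in Lemma~\ref{lem-lattice}. Apply Lemma~\ref{lem-abel} to $f(t)=Q((4t)^{1/\eta})$, so that $\kappa=\alpha/\eta$.

Let $X'$ be the sum of $T$ independent variables with law $p^0$, and let $X$ be the sum of $T$ independent variables with law $p^1$, the summands being independent of $T$. Both have support $\Z$. Conditioning on the total number of summands and using \eqref{eq-iso}, we get $\P(S_n=0)=\P(S'_n=0)$ for every $n$.

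The variable $X'$ is symmetric, and $1-\E e^{i\theta X'}=B(\psi_0(\theta))\sim Q(|\theta|)$ as $\theta\to0$. Hence $S'_n/b_n$ converges to the law with exponent $|\theta|^\alpha$. Gnedenko's local limit theorem \cite[Section 8.4]{BGT} gives
\[
\P(S'_n=0)\sim\frac{\Gamma(1+1/\alpha)}{\pi b_n}=\frac{\beta}{a_n}.
\]
Summation gives \eqref{DK}. This proves (i) and (ii). Both walks are centred by Theorem~\ref{thm-tail}, whose proof does not use the present section.

For $X$ we have $\psi=B(\psi_1)$. As $\theta\downarrow0$, $\psi_1(\theta)/\psi_0(\theta)\sim(W(\theta)/\theta)^\eta$, and this stays in a compact subset of $\HH$ by \eqref{eq-W}. Lemma~\ref{lem-abel} therefore gives
\begin{equation}\label{eq-psiasy}
\frac{\psi(\theta)}{Q(\theta)}=\frac{\Psi(\theta)}{\theta^\alpha}+o(1),\qquad\theta\downarrow0,
\end{equation}
with $\Psi$ as in \eqref{eq-Psi}. Define the position parameter $\gamma_n=b_n/r^{\lceil\log_rb_n\rceil}\in(r^{-1},1]$, and let $\Psi_\gamma(\theta)=\gamma^\alpha\Psi(\theta/\gamma)$. By \eqref{eq-psiasy} and the relation $\Psi(r\theta)=r^\alpha\Psi(\theta)$,
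\[
n\psi(\theta/b_n)-\Psi_{\gamma_n}(\theta)\to0,\qquad\theta\in\R .
\]
So along any subsequence on which $\gamma_n\to\gamma$, the variables $S_n/b_n$ converge to an infinitely divisible law with exponent $\Psi_\gamma$. Note that $\Psi_{1/r}=\Psi_1=\Psi$. By Lemma~\ref{lem-cancel}, $\Re\Psi_\gamma(\theta)=|\theta|^\alpha M(|\theta|/\gamma)$ is not a multiple of a power of $|\theta|$. These limit laws are therefore nondegenerate and not stable.

For $k_n=\min\{k:b_k\ge r^n\}$ we have $b_{k_n}\sim r^n$ and $k_{n+1}/k_n\to c$, and the limit along $k_n$ has exponent $\Psi$. This proves (iii).

Every subsequence has a further subsequence on which $\gamma_n$ converges. The first claim in (iv) thus follows from the convergence of types theorem. For the second, suppose that $\overline F$ is regularly varying. Its index is $-\alpha$, by Theorem~\ref{thm-tail}. Then $X$ multiplied by an independent fair sign is attracted to a symmetric stable law, and so $\Re\psi$ is regularly varying at $0$. But $\Re\psi(\theta)\sim Q(\theta)M(\theta)$ by \eqref{eq-psiasy}, and $M$ is log-periodic and not constant. This is a contradiction. \qed

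\medskip
The proof shows that $\Psi$ is an exponent, which gives a version in continuous time.

\begin{cor}
For $1<\alpha<2$ and $c>1$ there is a nonstable, strictly semistable L\'evy process whose local time process at $0$ has the same law as that of the symmetric $\alpha$-stable process.
\end{cor}

\begin{proof}
By \eqref{eq-cancel}, the processes with exponents $\Psi$ and $|\theta|^\alpha$ have the same transition density at $0$ at all times. Hence they have the same resolvent density $u^q(0)$. The inverse local time is the subordinator with Laplace exponent $1/u^q(0)$; see \cite[Section V.1]{Bertoin}.
\end{proof}

\section{Consequences of the Darling--Kac condition}\label{sec-positive}

We return to an arbitrary walk, with $\G=\Z$ or $\R$ and $1<\alpha\le2$. Let $\K_\alpha$ be the class of infinitely divisible laws whose exponent $\Psi$ satisfies
\begin{equation}\label{eq-K}
\frac1{2\pi}\int_\R\Re\frac1{q+\Psi(\theta)}\,\dd\theta=\Gamma(1+\beta)\,q^{-\beta}\qquad\text{for all }q>0 .
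\end{equation}
By scaling, every strictly stable law of index $\alpha$ has exactly one positive multiple in $\K_\alpha$.

\begin{thm}\label{thm-merge}
Condition \eqref{DK} holds if and only if the sequence $S_n/a_n$ is tight and all its limit laws belong to $\K_\alpha$.
\end{thm}

The proof starts from a Fourier form of \eqref{DK}, which is verified in Appendix~\ref{app-fourier}. Put
\[
g(q)=\frac1{2\pi}\int_{-\pi}^\pi\frac{\dd\theta}{q+\psi(\theta)}=\frac1{2\pi}\int_{-\pi}^\pi\Re\frac{1}{q+\psi(\theta)}\,\dd\theta,\qquad q>0 .
\]

\begin{lemma}\label{lem-fourier}
Condition \eqref{DK} holds if and only if $q\,g(q)\sim\Gamma(1+\beta)/a_{\lfloor1/q\rfloor}$ as $q\downarrow0$.
\end{lemma}

\subsection{The size of the characteristic function}

Let $R$ be regularly varying at $0$ with index $\alpha$ and such that $nR(1/a_n)\to1$.

\begin{prop}\label{prop-size}
If \eqref{DK} holds, then $|\psi(\theta)|\asymp R(\theta)$ as $\theta\downarrow0$, with constants that depend only on $\alpha$.
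\end{prop}

\begin{proof}
All constants in this proof depend only on $\alpha$. By Lemma~\ref{lem-fourier}, $v(q)=qg(q)$ is regularly varying at $0$ with index $1/\alpha$. Let $m(q)$ be the Lebesgue measure of $\{\theta\in[-\pi,\pi]:|\psi(\theta)|\le q\}$.

\smallskip
\textbf{Step 1.} We show that $m(q)\asymp v(q)$. Where $|\psi|\le q$ we have $\Re(q+\psi)^{-1}\ge1/(4q)$. Since this real part is nonnegative everywhere, $m(q)\le8\pi v(q)$. It follows that for all small $q$,
\begin{equation}\label{eq-mupper}
m(\lambda q)\le16\pi\lambda\,v(q),\qquad\lambda\ge1 .
\end{equation}
Indeed, if $\lambda q$ is at most a suitable $q_0$, this is Potter's bound. Otherwise $m(\lambda q)\le2\pi$, while $\lambda v(q)\ge q_0g(q)\to\infty$.

Next, $|q+\psi|\ge\max\{q,|\psi|\}$. So for $\lambda\ge1$, by \eqref{eq-mupper},
\begin{align*}
2\pi q\big(g(q)-g(2q)\big)&=\int_{-\pi}^\pi\frac{q^2\,\dd\theta}{(q+\psi)(2q+\psi)}\\
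&\le m(\lambda q)+\sum_{j\ge0}\frac{m(2^{j+1}\lambda q)}{4^j\lambda^2}\le m(\lambda q)+\frac{64\pi}{\lambda}v(q).
\end{align*}
The left-hand side is asymptotic to $2\pi(1-2^{-\beta})v(q)$. Fixing a large $\lambda$ gives the lower bound for $m$.

\smallskip
\textbf{Step 2.} We show that the level sets are comparable to intervals. Let $d(\theta)=|\psi(\theta)|^{1/2}$. We have
\[
\psi(\theta)+\psi(\theta')-\psi(\theta+\theta')=\E(1-e^{i\theta X})(1-e^{i\theta'X}),
\]
and $\E|1-e^{i\theta X}|^2\le2|\psi(\theta)|$. By the Cauchy--Schwarz inequality, the even continuous function $d$ is subadditive.

Let $A_t=\{\theta\in[-\pi,\pi]:d(\theta)\le t\}$ and $u_t=\max A_t$. Then $u_t>0$, and $u_t\to0$ as $t\downarrow0$. By Step 1, $\limsup_{q\downarrow0}m(49K^2q)/m(q)\le CK^{2/\alpha}$ for every $K\ge1$. As $\alpha>1$, we can fix an integer $K$ such that
\begin{equation}\label{eq-growth}
m(49K^2t^2)<K^2m(t^2)\qquad\text{for all small }t .
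\end{equation}
We claim that for all small $t$,
\begin{equation}\label{eq-interval}
A_t\subset[-u_t,u_t]\subset A_{3Kt}.
\end{equation}

The first inclusion is clear. If the second fails, then by continuity there are points $\theta_j\in[0,u_t]$ with $d(\theta_j)=3jt$ for $0\le j<K$. Consider the $K^2$ sets
\[
A_t+\theta_j+4ku_t,\qquad0\le j,k<K .
\]
On $A_t+\theta_j$ we have $|d-3jt|\le t$, so sets with the same $k$ and different $j$ are disjoint. Also $A_t+\theta_j\subset[-u_t,2u_t]$, so sets with different $k$ are disjoint. For small $t$ all of them lie in $[-\pi,\pi]$, and by subadditivity they lie in $A_{7Kt}$. This contradicts \eqref{eq-growth}, and \eqref{eq-interval} follows.

\smallskip
\textbf{Step 3.} By \eqref{eq-interval} and Step 1, $u_t\asymp v(t^2)$. Let $\theta>0$ be small. With $t=d(\theta)$ we have $\theta\le u_t$. With $t=d(\theta)/(4K)$ we have $\theta\notin A_{3Kt}$, so $\theta>u_t$. Hence $\theta\asymp v(|\psi(\theta)|)$. Since $R(v(q))\sim\Gamma(1+\beta)^\alpha q$, applying $R$ to both sides completes the proof.
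\end{proof}

\subsection{Possible limits}

Let $\psi_n(\theta)=n\psi(\theta/a_n)$. If $S_n/a_n$ converges along a subsequence, then the limit is infinitely divisible, and $\psi_n$ converges locally uniformly along that subsequence to its exponent $\Psi$; see \cite[Section XVII.1]{Feller}.

\begin{proof}[Proof of Theorem~\ref{thm-merge}]
We first record what follows from the estimate
\begin{equation}\label{eq-size}
|\psi(\theta)|\asymp R(\theta),\qquad\theta\downarrow0 .
\end{equation}
Fix $p\in(1,\alpha)$. For large $n$, Potter's bounds give
\[
|\psi_n(\theta)|\le C|\theta|^p\quad(|\theta|\le1),\qquad|\psi_n(\theta)|\ge C^{-1}|\theta|^p\quad(1\le|\theta|\le\pi a_n).
\]
In the range where $|\theta|/a_n$ is not small, the second bound holds because $|\psi|$ is bounded below there and $a_n^p=o(n)$.

Since $|1-\E e^{i\theta S_n/a_n}|\le|\psi_n(\theta)|$, the first bound shows that $S_n/a_n$ is tight. The second allows dominated convergence. Thus, if $\psi_n\to\Psi$ and $q_n\to q>0$ along a subsequence, then along it
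\begin{equation}\label{eq-glimit}
\frac{a_n}{n}\,g\Big(\frac{q_n}n\Big)=\frac1{2\pi}\int_{-\pi a_n}^{\pi a_n}\frac{\dd\theta}{q_n+\psi_n(\theta)}\longrightarrow\frac1{2\pi}\int_\R\frac{\dd\theta}{q+\Psi(\theta)} .
\end{equation}
Moreover, \eqref{eq-size} passes to the limit as
\begin{equation}\label{eq-Psisize}
C^{-1}|\theta|^\alpha\le|\Psi(\theta)|\le C|\theta|^\alpha,\qquad\theta\in\R .
\end{equation}

Assume \eqref{DK}. Proposition~\ref{prop-size} gives \eqref{eq-size}, and hence tightness. By Lemma~\ref{lem-fourier}, the left-hand side of \eqref{eq-glimit} tends to $\Gamma(1+\beta)q^{-\beta}$. So every limit law is in $\K_\alpha$.

Conversely, assume that $S_n/a_n$ is tight with all limit laws in $\K_\alpha$. Given $\theta_j\downarrow0$, choose $n_j$ with $\theta_ja_{n_j}\to1$. Along a subsequence, $\psi_{n_j}$ converges locally uniformly to some $\Psi$ satisfying \eqref{eq-K}, and then $\psi(\theta_j)/R(\theta_j)\to\Psi(1)$. If $\Psi(1)=0$, the subadditive function $|\Psi|^{1/2}$ would be bounded, and the integral in \eqref{eq-K} would diverge. Hence $\Psi(1)\ne0$, which proves \eqref{eq-size}.

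Now let $t\downarrow0$ along any sequence, and apply \eqref{eq-glimit} with $n=\lfloor1/t\rfloor$ and $q_n=nt$, passing to subsequences on which $\psi_n$ converges. By \eqref{eq-K} we get $t\,g(t)\sim\Gamma(1+\beta)/a_{\lfloor1/t\rfloor}$. Lemma~\ref{lem-fourier} gives \eqref{DK}.
\end{proof}

\begin{rmk}
Theorem~\ref{thm-merge} also explains a milder way in which Kesten's converse can fail for $\alpha<2$. Let $X$ be centred, with $\overline F(x)\sim x^{-\alpha}$ and $\P(X>x)/\overline F(x)\sim\frac12+\frac14\sin\log\log x$. The limit laws of $S_n/n^{1/\alpha}$ are strictly stable with varying skewness, and a slowly varying change of the norming puts them all in $\K_\alpha$. In this example only the balance of the two tails fails. Theorem~\ref{thm-main} shows that regular variation and stability themselves can fail.
\end{rmk}

\subsection{The Gaussian case}

\begin{thm}\label{thm-gauss}
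Let $\alpha=2$. Then \eqref{DK} holds if and only if $S_n/a_n$ converges to the centred normal law with variance $2/\pi$. Thus $\sum_{k\le n}\P(S_k\in I)$ is regularly varying with index $1/2$ if and only if $X$ is centred and in the domain of attraction of the normal law.
\end{thm}

\begin{proof}
For $\Psi(\theta)=\sigma^2\theta^2/2$ the left-hand side of \eqref{eq-K} equals $(2\sigma^2q)^{-1/2}$. So this law is in $\K_2$ exactly when $\sigma^2=2/\pi$. By Theorem~\ref{thm-merge}, it remains to show that under \eqref{DK} every limit law is centred normal.

Let $\Psi$ be the exponent of a limit law, and let $\sigma^2$ be its Gaussian coefficient. Then $\Psi(\theta)/\theta^2\to\sigma^2/2$ as $|\theta|\to\infty$ \cite[Proposition I.2]{Bertoin}, so $\sigma>0$ by \eqref{eq-Psisize}. In \eqref{eq-K} substitute $\theta=u\sqrt q$ and let $q\to\infty$. Dominated convergence, justified by \eqref{eq-Psisize}, gives $\sigma^2=2/\pi$. Now
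\[
\Re\frac1{1+\Psi(\theta)}\le\frac1{1+\Re\Psi(\theta)}\le\frac1{1+\sigma^2\theta^2/2},
\]
and by \eqref{eq-K} the two outer functions have the same integral. Both inequalities are therefore equalities, and $\Psi(\theta)=\sigma^2\theta^2/2$.
\end{proof}

\subsection{Tails}

\begin{thm}\label{thm-tail}
Let $1<\alpha<2$. There are constants $0<c_\alpha<C_\alpha<\infty$ such that every walk satisfying \eqref{DK} is centred and has
\[
c_\alpha\le\liminf_{n\to\infty}n\P(|X|>a_n)\le\limsup_{n\to\infty}n\P(|X|>a_n)\le C_\alpha .
\]
\end{thm}

\begin{proof}
We show that $\overline F(x)\asymp R(1/x)$. By the truncation inequality and Proposition~\ref{prop-size},
\[
\overline F(x)\le x\int_0^{2/x}\Re\psi(\theta)\,\dd\theta\le CR(1/x)
\]
for large $x$. As $\alpha>1$, it follows that $\E|X|<\infty$. Since $\psi(\theta)=o(\theta)$, we have $\E X=0$. Consequently
\[
|\psi(1/x)|\le2\,\E\min\{X^2/x^2,|X|/x\}\le4\int_0^\infty\min\{y,1\}\,\overline F(xy)\,\dd y .
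\]
Let $0<t<1$. By the upper bound and Karamata's theorem, the part of the integral outside $[t,1/t]$ is at most $C(t^{2-\alpha}+t^{\alpha-1})R(1/x)$ for large $x$. The remaining part is at most $\overline F(tx)/t$. Fix a small $t$, depending only on $\alpha$. The lower bound in Proposition~\ref{prop-size} then gives $\overline F(tx)\ge C^{-1}R(1/x)$ for large $x$, which proves the claim.
\end{proof}

\section{Adding the arcsine law}\label{sec-arcsine}

The time spent in a half-line obeys a generalised arcsine law precisely under Spitzer's condition, which is (b) below; see \cite[Section 8.9]{BGT}. It supplies the information that the return probabilities miss.

\begin{thm}\label{thm-arcsine}
Let $1<\alpha<2$. The variable $X$ is centred and in the domain of attraction of a stable law of index $\alpha$ if and only if the following three conditions hold:
\begin{itemize}
\item[(a)] \eqref{DK} holds for some $(a_n)$;
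\item[(b)] $n^{-1}\sum_{k=1}^n\P(S_k>0)$ converges to some $\rho$;
\item[(c)] $\overline F(e^t)\sim f(t)$ as $t\to\infty$, for a function $f$ that is convex on a half-line.
\end{itemize}
\end{thm}

\begin{proof}
Let $X$ be centred and attracted to a stable law of index $\alpha$. Then (a) follows from Theorem~\ref{thm-merge}, and (b) holds because $\P(S_n>0)$ converges. For (c), take $f(t)=\alpha^2\int_t^\infty\int_u^\infty\overline F(e^y)\,\dd y\,\dd u$ and use Karamata's theorem.

Now assume (a)--(c). Let $\Psi$ be the exponent of a limit law of $S_n/a_n$, and let $\Pi$ be its L\'evy measure. We show that $\Psi$ is strictly stable of index $\alpha$.

\smallskip
\textbf{Step 1.} The curve $\mathcal C=\Psi([0,\infty))$ is a graph. By Theorem~\ref{thm-tail}, the tail $\overline\Pi(x)=\Pi\{|y|>x\}$ lies between two positive multiples of $x^{-\alpha}$. By \eqref{eq-Psisize} there is no Gaussian part and the mean is zero. Thus $\Psi'(\theta)=i\int y(1-e^{i\theta y})\,\Pi(\dd y)$, and $\Psi'$ is H\"older continuous of order $\alpha-1$.

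By (c), $\overline\Pi(e^t)$ is convex, being a limit of convex functions. Hence $\overline\Pi(x)=\int_x^\infty k(y)y^{-1}\,\dd y$ with $k$ nonincreasing. The bounds on $\overline\Pi$ give $k(y)\le Cy^{-\alpha}$ and $k(0+)=\infty$. For $\theta>0$,
\begin{align*}
\Re\Psi(\theta)&=\int_0^\infty(1-\cos u)\,k(u/\theta)\,\frac{\dd u}u,\\
\Re\Psi'(\theta)&=\frac1\theta\int_0^\infty(1-\cos\theta y)\,(-\dd k(y))>0.
\end{align*}
So $\Re\Psi$ increases from $0$ to $\infty$. Therefore $\mathcal C=\{y+i\chi(y):y\ge0\}$, where $\chi$ is continuous, $\chi(0)=0$, and $\chi$ is $C^1$ on $(0,\infty)$.

\smallskip
\textbf{Step 2.} We compute two Cauchy transforms. By \eqref{eq-Psisize}, the functions
\begin{align*}
F_1(z)&=\int_0^\infty\Big(\frac1{\Psi(\theta)-z}+\frac1{\overline{\Psi(\theta)}-z}\Big)\,\dd\theta,\\
F_2(z)&=\int_0^\infty\Big(\frac1{\Psi(\theta)-z}-\frac1{\overline{\Psi(\theta)}-z}\Big)\,\frac{\dd\theta}\theta
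\end{align*}
are analytic off $\mathcal C$ and its mirror image in the real axis. By \eqref{eq-K}, $F_1(-q)=2\pi\Gamma(1+\beta)q^{-\beta}$ for $q>0$.

Let $N$ be independent of the walk, with $\P(N=j)=(q/n)(1+q/n)^{-j-1}$ for $j\ge0$. Then $S_N/a_n$ has characteristic function $q/(q+\psi_n)$, and $\P(S_N>0)\to\rho$ by (b). Along our subsequence the characteristic functions tend to $q/(q+\Psi)$, which is integrable. So the limit law has a density, and it gives mass $\rho$ to $(0,\infty)$. The Gil-Pelaez inversion formula yields $F_2(-q)=2\pi i(\rho-\frac12)/q$.

The complement $\mathcal O$ of $\{y+iv:y\ge0,\ |v|\le|\chi(y)|\}$ is open and connected. By analytic continuation,
\begin{equation}\label{eq-outer}
F_1(z)=2\pi\Gamma(1+\beta)(-z)^{-\beta},\qquad F_2(z)=-2\pi i(\rho-\tfrac12)/z,\qquad z\in\mathcal O .
\end{equation}

\smallskip
\textbf{Step 3.} We identify $\Psi$. If $\chi\equiv0$, then $\Psi$ is real and increasing on $[0,\infty)$, and $F_1/2$ is the Stieltjes transform of $\dd\Psi^{-1}$. By uniqueness of that transform, $\Psi(\theta)$ is a multiple of $|\theta|^\alpha$.

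Otherwise let $J$ be a component of $\{\chi\ne0\}$. Replacing $X$ by $-X$ if necessary, we may assume that $\chi>0$ on $J$. Let $\mathcal C_J=\Psi((\theta_0,\theta_1))$ be the arc of $\mathcal C$ above $J$. On the simply connected domain $\mathcal L=\{y+iv:y\in J,\ |v|<\chi(y)\}$ define the analytic functions
\[
f_1(z)=\frac{2\pi\Gamma(1+\beta)e^{i\pi\beta}z^{-\beta}-F_1(z)}{2\pi i},\qquad
f_2(z)=\frac{-2\pi i(\rho-\frac12)/z-F_2(z)}{2\pi i}.
\]
On $J$, $F_1$ is real and $F_2$ is purely imaginary. Hence
\begin{equation}\label{eq-real}
\Re f_1(y)=\Gamma(1+\beta)\sin(\pi\beta)\,y^{-\beta},\qquad\Im f_2(y)=0,\qquad y\in J .
\end{equation}

The arc $\mathcal C_J$ has $\mathcal O$ above it and $\mathcal L$ below it. Near any of its points, $F_1$ and $F_2$ are, up to analytic terms, Cauchy integrals along a smooth arc. Their densities at $\Psi(\theta)$ are $1/\Psi'(\theta)$ and $1/(\theta\Psi'(\theta))$, which are locally H\"older continuous. By the Plemelj jump formula \cite[Chapter 2]{Musk} and \eqref{eq-outer}, $f_1$ and $f_2$ extend continuously to $\mathcal C_J$, with
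\[
f_1(\Psi(\theta))=\frac1{\Psi'(\theta)},\qquad f_2(\Psi(\theta))=\frac1{\theta\Psi'(\theta)} .
\]
We can thus choose a primitive $\Theta$ of $f_1$ in $\mathcal L$ whose boundary values satisfy $\Theta(\Psi(\theta))=\theta$ on $(\theta_0,\theta_1)$. The function $f_1-f_2\Theta$ vanishes on $\mathcal C_J$. By Morera's theorem its extension by zero across this arc is analytic, so it vanishes identically. That is, $\Theta'=f_2\Theta$ in $\mathcal L$.

Since $f_2$ is real on $J$, the argument of $\Theta$ is constant on $J$. The first identity in \eqref{eq-real} then gives $\Theta(z)=\lambda(z^{1/\alpha}+\mu)$, with $\lambda\ne0$ complex and $\mu$ real. Therefore
\[
\Psi(\theta)^{1/\alpha}=\theta/\lambda-\mu,\qquad\theta_0<\theta<\theta_1 .
\]
The left-hand side has positive imaginary part, so $\Im(1/\lambda)>0$. At a finite endpoint of $(\theta_0,\theta_1)$ the value of $\Psi$ is real and nonnegative, so that endpoint must be $0$. Hence $(\theta_0,\theta_1)=(0,\infty)$ and $\mu=0$, and $\Psi(\theta)=(\theta/\lambda)^\alpha$ for $\theta>0$.

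In both cases the limit law is strictly stable of index $\alpha$. Its positivity parameter is $\rho$ by Step 2, and its scale is then fixed by \eqref{eq-K}. So all limit laws coincide, and $S_n/a_n$ converges. The walk is centred by Theorem~\ref{thm-tail}.
\end{proof}

\begin{rmk}
Condition (b) cannot be omitted. Take $\eta=\alpha$ and let $X$ have the law $p^1$ of Lemma~\ref{lem-lattice}. The proof of Theorem~\ref{thm-main} applies with $T\equiv1$ and $Q(\theta)=\theta^\alpha/4$. So (a) holds, while $X$ is in no stable domain of attraction. Inserting a factor $1-e^{\mp i\theta}$ in the proof of \eqref{eq-pert} shows that the first differences of $p^1-p^0$ are at most $C\eps|k|^{-2-\alpha}$ in absolute value. By \eqref{eq-p0}, $k\P(|X|=k)$ is then eventually decreasing if $\eps$ is small, and this gives (c).

Nor can (a) be omitted, as a symmetric walk with $\overline F(x)\sim x^{-\alpha}(1+\eps\sin\log x)$ shows. We do not know whether (c) is needed.
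\end{rmk}

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem-abel}}\label{app-abel}

Choose $T$ with $\P(T>n)\sim f(1/n)/\Gamma(1-\kappa)$. For $|1-z|<1$,
\[
B(z)=z\sum_{n\ge0}\P(T>n)(1-z)^n ,
\]
so $B(t)\sim f(t)$ by Karamata's theorem for power series. In particular, $B(t\zeta)/B(t)\to\zeta^\kappa$ for $\zeta>0$.

Given a compact subset of $\HH$, there is $u>0$ such that $|1-t\zeta|\le1-ut$ on it for all small $t$. On that set $|B(t\zeta)|\le|\zeta|u^{-1}B(ut)$. The analytic functions $\zeta\mapsto B(t\zeta)/B(t)$ are thus locally uniformly bounded, and Vitali's theorem gives locally uniform convergence. \qed

\subsection{Proof of Lemma~\ref{lem-fourier}}\label{app-fourier}

The measure $U_q=\sum_{k\ge0}(1+q)^{-k-1}\P(S_k\in\cdot\,)$ has Fourier transform $1/(q+\psi)$. By Karamata's Tauberian theorem, \eqref{DK} is equivalent to
\[
qU_q(I)\sim|I|\,\Gamma(1+\beta)/a_{\lfloor1/q\rfloor}.
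\]
It therefore suffices to show that $U_q(I)\sim|I|g(q)$ whenever one of the two sides tends to infinity.

Let $\Phi(x)=(1-\cos\pi x)/(\pi x)^2$. Its integral with respect to counting measure on $\Z$ is $1$, as is its Lebesgue integral, and
\begin{equation}\label{eq-fejer}
\int\Phi\,\dd U_q=\frac1{2\pi}\int_{-\pi}^\pi\Big(1-\frac{|\theta|}\pi\Big)\Re\frac1{q+\psi(\theta)}\,\dd\theta\le g(q).
\end{equation}
Applying the Markov property at the first entrance to $[x,x+1]$, we get
\begin{equation}\label{eq-transl}
\sup_xU_q([x,x+1])\le U_q([-1,1])\le C\int\Phi\,\dd U_q\le Cg(q).
\end{equation}
So if $U_q(I)\to\infty$ then $g(q)\to\infty$, and we may assume the latter. The integrand in \eqref{eq-fejer} is nonnegative, and it is bounded uniformly in $q$ outside any neighbourhood of $0$. Hence $\int\Phi\,\dd U_q\sim g(q)$.

By \eqref{eq-transl}, the measures $U_q/g(q)$ are uniformly bounded on unit intervals. Let $\nu$ be a vague limit point as $q\downarrow0$. It is carried by $\G$ and bounded on unit intervals, and $\int\Phi\,\dd\nu=1$ because $\Phi(x)=O(x^{-2})$. If $F$ is the law of $X$, then $(1+q)U_q=\delta_0+U_q*F$, and so $\nu=\nu*F$.

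By the Choquet--Deny theorem \cite{CD}, a bounded continuous solution of $\varphi=\varphi*F$ is invariant under translations by $\G$. Applying this to the convolutions of $\nu$ with continuous functions of compact support shows that $\nu$ is invariant under $\G$. Thus $\nu$ is counting measure if $\G=\Z$, and Lebesgue measure if $\G=\R$. It follows that $U_q(I)/g(q)\to|I|$. \qed

\end{document}
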